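\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{theorem,amsmath,amssymb,booktabs}
\theoremstyle{change}
\newtheorem{lemma}{Lemma.}[subsection]
\newtheorem{theorem}[lemma]{Theorem.}
\newtheorem{proposition}[lemma]{Proposition.}
\newtheorem{corollary}[lemma]{Corollary.}
\newenvironment{proof}{\par\noindent\emph{Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\f}{\mathfrak}
\newcommand{\G}{\mathbf G}
\newcommand{\U}{\mathcal U}
\newcommand{\Orb}{\mathcal O}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cInd}{\text{c-Ind}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Trd}{\mathrm{Trd}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\begin{center}
{\bf\Large Representations of exceptional groups without unique models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

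\begin{quote}\small
{\sc Abstract.} For $\GSp(4)$, and for the classical groups over a $p$-adic field, there are multiplicity one models that replace the Whittaker model of a generic representation. We prove that the exceptional groups have no such theory. Let $\G$ be quasi-split of type ${}^3D_4$, ${}^6D_4$, $F_4$, $E_6$, $E_7$ or $E_8$. For every $N$ we construct an irreducible supercuspidal representation $\pi$ such that $\Hom_H(\pi,\sigma)$ is zero or has dimension at least $N$, for every proper algebraic subgroup $H$ and every smooth representation $\sigma$ of $H$. For $G_2$ we prove the same statement for characters $\sigma$. The prime $p$ is arbitrary.
\end{quote}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$, let $\G$ be a connected reductive $F$-group with absolutely simple adjoint group, and let $\pi$ be an irreducible smooth representation of $\G(F)$. Let $\mathbf H$ be an $F$-subgroup that does not contain the derived group of $\G$, and let $\sigma$ be a smooth representation of $H=\mathbf H(F)$. We call $(H,\sigma)$ a \emph{model} of $\pi$ if
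$$
\Hom_H(\pi,\sigma)\neq0 .
$$
The dimension of this space is the \emph{multiplicity} of the model. The model is \emph{unique} if its multiplicity is one, and \emph{scalar} if $\sigma$ is a character. Whittaker, Bessel, Fourier--Jacobi and Shalika models are examples, as are the models given by symmetric and other spherical subgroups.

Uniqueness is the usual reason why a global period factors over the places, and why a local zeta integral has a functional equation. One would therefore like every $\pi$, generic or not, to have a unique model. For $\GL(n)$ this is provided by the degenerate Whittaker models of \cite{Ze}. Roberts and Schmidt \cite{RS} proved that every infinite-dimensional irreducible representation of $\GSp(4,F)$ has a Bessel model. These models are scalar, and their uniqueness is treated in \cite{NP}, \cite{PT} and \cite{RS}. For unitary, orthogonal and symplectic groups, the theorems of \cite{AGRS} and \cite{Su} give every supercuspidal representation a unique model, and this is the starting point of \cite{GGP}.

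In this paper we show that the exceptional groups behave differently. Let $N$ be any positive integer.
\begin{itemize}
\item If $\G$ is quasi-split of type ${}^3D_4$, ${}^6D_4$, $F_4$, $E_6$, ${}^2E_6$, $E_7$ or $E_8$, then $\G(F)$ has an irreducible supercuspidal representation all of whose models have multiplicity at least $N$; see Theorem~\ref{main}.
\item If $\G$ is of type $G_2$, then $\G(F)$ has an irreducible supercuspidal representation all of whose scalar models have multiplicity at least $N$; see Theorem~\ref{G2}.
\end{itemize}
Both results hold for every $p$. The group $\mathbf H$ may be disconnected, non-reductive or non-spherical, and $(H,\sigma)$ may depend on $\pi$. So the failure cannot be repaired by finding new families of models. It is also not possible to replace $N$ by infinity; see Sect.~\ref{whitsec}.

Our representations are induced from very ramified characters attached to an element $X$ of the Lie algebra with compact centralizer $M$. In the first theorem the derived group $\Delta$ of $M$ comes from a division algebra of degree $3$ or $5$, and the proof has three steps. We first find a representation $\tau$ of the adjoint group of $\Delta$ with large multiplicities on all proper algebraic subgroups, and we build $\tau$ into the inducing data. A limit argument then shows that a model of small multiplicity must contain a conjugate of $\Delta$. Very few subgroups contain $\Delta$, and for each of them the dilations in a Weil representation force large multiplicities. The group $G_2$ has no such $\Delta$. There we use instead an element $X$ that is not conjugate to $-X$ over $F$.

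The systematic search for unique models goes back to Piatetski-Shapiro's Euler subgroups \cite{PS} and to Novodvorsky \cite{No}; see \cite{GGKPS} for recent work, which includes small representations of exceptional groups. We know of no earlier result that excludes all subgroups at once for a quasi-split group. Several of our tools are borrowed. The construction of Sect.~\ref{constr} is a large depth variant of those of Adler \cite{Ad} and Yu \cite{Yu}; we give the proof because we allow all $p$. Mackey theory is applied to such representations in \cite{HM}. The idea that multiplicities are measured by fibres of a moment map belongs to the orbit method; see \cite{Ho} for compact $p$-adic groups. Lemma~\ref{rigid} is a $p$-adic form of the stability theorem of \cite{PR}. For $G_2$ we were guided by the link between genericity and Kostant sections \cite{DR}, and by the existence of representations that are not self-dual \cite{Pr}.

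We do not treat non-scalar models of $G_2$. The uniqueness of Fourier--Jacobi models over finite fields \cite{LZ} suggests that $G_2$ is a true exception to the first theorem. We also do not treat groups that are not quasi-split, or scalar models of classical groups.

\section{Notation}

Let $\f o$ be the ring of integers of $F$, let $\varpi$ be a prime element, and let $q$ be the order of the residue field. Fix a character $\psi$ of $F$ that is trivial on $\f o$ but not on $\varpi^{-1}\f o$. All representations are smooth and complex.

\subsection{Groups}

Unless stated otherwise, $\G$ is a connected adjoint semisimple $F$-group, and $G$ is an open subgroup of finite index in $\G(F)$. Let $\f g$ be the Lie algebra, and let $\langle\cdot,\cdot\rangle$ be a non-zero multiple of the Killing form. We write $gX$ for $\mathrm{Ad}(g)X$. An \emph{algebraic subgroup} of $G$ is a group $H=G\cap\mathbf H(F)$ with $\mathbf H$ an $F$-subgroup of $\G$. It is \emph{proper} if $\mathbf H\ne\G$, and its Lie algebra is denoted by $\f h$.

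Let $\Lambda$ be a lattice in $\f g$, so small that the Campbell--Hausdorff formula holds on $\Lambda$ and the sets $G_k=\exp(\varpi^k\Lambda)$, $k\geq0$, are open subgroups of $G$, normal in $G_0$. For every algebraic subgroup $H$,
\begin{equation}\label{log}
H\cap G_k=\exp(\f h\cap\varpi^k\Lambda).
\end{equation}
Indeed, if $\exp(a)\in H$, then $\exp(p^ja)\in H$ for all $j\geq0$, so that $a\in\f h$. Conversely, if $a\in\f h$, then the equations of $\mathbf H$ vanish on $\exp(ta)$ for small $t$, and hence for all $t\in\f o$.

We will work with an integer $n$ tending to infinity. The word ``bounded'' and the symbol $O(\cdot)$ always refer to bounds independent of $n$.

\subsection{Multiplicities}\label{multsec}

We say that a representation $\pi$ is \emph{$N$-fold} on a closed subgroup $H$ if, for every representation $\sigma$ of $H$, the space $\Hom_H(\pi,\sigma)$ is zero or has dimension at least $N$. For compact $H$ this means that each irreducible constituent of $\pi|_H$ occurs at least $N$ times. If $H\subset R$ are closed subgroups, then
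\begin{equation}\label{frob}
\Hom_H(\pi,\sigma)=\Hom_R(\pi,\mathrm{Ind}_H^R\sigma).
\end{equation}
So a representation that is $N$-fold on $R$ is $N$-fold on $H$.

Let $(\rho,V)$ be a representation of a compact open subgroup $K$, and regard $V$ as a subspace of $\pi=\cInd_K^G\rho$. Mackey's formula reads
\begin{equation}\label{mackey}
\Hom_H(\pi,\sigma)=\prod_{g\in H\backslash G/K}\Hom_{H\cap gKg^{-1}}(\pi(g)V,\sigma).
\end{equation}
We say that $g$ \emph{contributes} to $\sigma$ if its factor is non-zero, that is, if some $H$-map $\pi\to\sigma$ is non-zero on $\pi(g)V$. In that case $g$ also contributes to $\mathrm{Ind}_H^R\sigma$.

\section{A family of supercuspidal representations}\label{constr}

Let $X\in\f g$ be semisimple, with anisotropic centralizer $\mathbf M$. Then $\mathbf M$ is connected, and $M=G\cap\mathbf M(F)$ is compact. We have $\f g=\f m\oplus\f n$, where $\f n=[X,\f g]=\f m^\perp$. The alternating form
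$$
\omega(a,b)=\langle X,[a,b]\rangle
$$
has radical $\f m$. The word ``isotropic'' always refers to $\omega$, and the symbol $\perp$ to $\langle\cdot,\cdot\rangle$.

\subsection{Frames}

A \emph{frame} for $X$ consists of an $M$-stable lattice $L\subset\f n$ that is self-dual for $\omega$, and an $M$-invariant bilinear form $\beta$ on $\f n$ with
$$
\beta(L,L)\subset\f o,\qquad\beta(x,y)-\beta(y,x)=\omega(x,y).
$$
Frames can be constructed separately on $\omega$-orthogonal $M$-stable summands. Suppose that such a summand is $\f n^+\oplus\f n^-$, with $\f n^\pm$ isotropic and $M$-stable. Then we may take any $M$-stable lattice $L^+\subset\f n^+$, its dual $L^-\subset\f n^-$, and $\beta(x,y)=\omega(x^+,y^-)$. We call this a \emph{polarized frame}.

\subsection{The representations $\pi_n$}

Fix a frame. We may assume that $\Lambda$ is $M$-stable and that $\Lambda=\Lambda_{\f m}\oplus\Lambda_{\f n}$, with $\Lambda_{\f m}\subset\f m$ and $\Lambda_{\f n}\subset2L$. Put $e(u)=\exp(\varpi^nu)$. For bounded $u,u'$ and large $n$,
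\begin{equation}\label{bch}
e(u)e(u')=e\big(u+u'+\tfrac12\varpi^n[u,u']+O(\varpi^{2n})\big).
\end{equation}
Thus $J_n=e(\Lambda_{\f m}\oplus L)$ and $K_n=MJ_n$ are compact open subgroups, and the $K_n$ decrease to $M$. Define
$$
\kappa_n(e(a+y))=\psi\big(\varpi^{-n}\langle X,a\rangle+\tfrac12\beta(y,y)\big),\qquad a\in\Lambda_{\f m},\ y\in L.
$$
This is an $M$-invariant character of $J_n$, by \eqref{bch} and because $\frac12(\omega(y,y')+\beta(y,y')+\beta(y',y))=\beta(y,y')$ lies in $\f o$. It is trivial on $J_n\cap\mathbf M_{\rm der}(F)$, since $X\perp[\f m,\f m]$. Hence it extends to a character of $K_n$. We fix an extension and denote it again by $\kappa_n$. We have $G_n\subset J_n$ and
\begin{equation}\label{kappa}
\kappa_n(\exp a)=\psi(\varpi^{-2n}\langle X,a\rangle),\qquad a\in\varpi^n\Lambda .
\end{equation}
For bounded $u,y$, the commutator $e(-u)e(-y)e(u)e(y)$ equals $\exp(\varpi^{2n}[u,y]+O(\varpi^{3n}))$. So it lies in $G_n$, and
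\begin{equation}\label{comm}
\kappa_n\big(e(-u)e(-y)e(u)e(y)\big)=\psi(\omega(u,y)).
\end{equation}

Fix an irreducible representation $(\tau,V)$ of $M$. For large $n$ it is trivial on $M\cap J_n$, and we regard it as a representation of $K_n/J_n$. Set
$$
\pi_n=\cInd_{K_n}^G(\tau\otimes\kappa_n).
$$

\begin{proposition}\label{irred}
For large $n$, the representation $\pi_n$ is irreducible and supercuspidal.
\end{proposition}
\begin{proof}
By the standard criterion (see \cite{Bu}), it suffices to show that an element $g$ that intertwines $\kappa_n|_{J_n}$ lies in $K_n$. Let $\Lambda^*$ be the lattice dual to $\Lambda$. By \eqref{kappa} we have $gX-X\in\varpi^n(\Lambda^*+g\Lambda^*)$. Hence $g(X+u)=X+u'$ with $u,u'=O(\varpi^n)$. The map $(y,a)\mapsto\exp(y)(X+a)$ from $\f n\times\f m$ to $\f g$ is a local isomorphism at $0$. After multiplying $g$ on both sides by elements $\exp(O(\varpi^n))$, we may therefore assume that $u,u'\in\f m$.

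The centralizer of $X+u$ lies in $\f m$ and contains $g^{-1}X$. It follows that $X$, $u$, $g^{-1}X$ and $g^{-1}u'$ commute. Consider the semisimple element $X-g^{-1}X=g^{-1}u'-u$. Its eigenvalues on $\f g$ are differences of eigenvalues of $\mathrm{ad}\,X$, and they are also $O(\varpi^n)$. So they vanish, and $g\in M$.

The original element $g$ therefore lies in $Me(y)J_n$ for a bounded $y\in\f n$. By \eqref{comm}, $e(y)$ normalizes $J_n$, and it fixes $\kappa_n|_{J_n}$ only if $\omega(L,y)\subset\f o$. This means that $y\in L$.
\end{proof}

\section{Lower bounds for multiplicities}

We keep the notation of Sect.~\ref{constr}, and we write $\Orb=GX$. We give two ways of producing many $H$-maps $\pi_n\to\sigma$ from a single one. Nothing is assumed about $\sigma$.

\subsection{Free points}

Let $H$ be an algebraic subgroup, and define $\Phi:\f g\to\f h^*$ by $\Phi(Y)=\langle Y,\cdot\rangle|_{\f h}$. For $X'\in\Orb$, with centralizer $\f g_{X'}$, the annihilator of $\Phi([\f g,X'])$ is $\f h\cap\f g_{X'}$. So $\Phi|_\Orb$ is a submersion at $X'$ if and only if $\f h\cap\f g_{X'}=0$.

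A point of $\Orb$ is \emph{free} if its stabilizer in $H$ is trivial. We call $X'\in\Orb$ \emph{good} for $H$ if the fibre of $\Phi|_\Orb$ through $X'$ contains free points from infinitely many $H$-orbits.

\begin{lemma}\label{free}
Assume that $g_0X$ is good for $H$, and let $N$ be given. There is a neighborhood $\U$ of $g_0$ such that the following holds for all large $n$ and all $\sigma$. If an element of $\U$ contributes to $\sigma$, then $\dim\Hom_H(\pi_n,\sigma)\ge N$.
\end{lemma}
\begin{proof}
Put $f(g)=\Phi(gX)$. Choose $g_1,\dots,g_N$ in distinct double cosets $Hg_iM$, with $g_iX$ free and $f(g_i)=f(g_0)$. The group $H$ is closed, and the $K_n$ decrease to the compact group $M$. So there are compact open neighborhoods $\U_i$ of the $g_i$, on which $f$ is a submersion, such that for large $n$ the sets $H\U_iK_n$ are disjoint and
$$
g^{-1}Hg\cap K_n\subset G_0\qquad\text{for }g\in\U_i .
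$$
By \eqref{log}, the logarithm of an element of $g^{-1}Hg\cap K_n$ lies in $g^{-1}\f h$ and in $\f m+O(\varpi^n)$. Since $g^{-1}\f h\cap\f m=0$, this element is $e(u)$ with $u$ bounded, uniformly for $g\in\U_i$.

Let $\U$ be a compact neighborhood of $g_0$ with $f(\U)\subset f(\U_i)$ for all $i$. Choose $c$ with $G_{n+c}\subset gG_ng^{-1}$ for all $g$ in $\U$ and in the $\U_i$, and put $H'=H\cap G_{n+c}$. Assume that $g'\in\U$ contributes. By \eqref{kappa}, $\sigma$ contains the character $\lambda(\exp a)=\psi(\varpi^{-2n}f(g')(a))$ of $H'$.

Fix $i$, and choose $g\in\U_i$ with $f(g)=f(g')$. The group $C=H\cap gK_ng^{-1}$ acts on $\pi_n(g)V$ by a character $\kappa$, because $\tau$ is trivial near the identity. This character extends $\lambda$, and $C/H'$ is a finite abelian group. Hence $\sigma$ contains $\kappa\nu$ for some character $\nu$ of $C/H'$.

By \eqref{bch}, $\nu(ge(u)g^{-1})$ is an additive character in $u$. It thus equals $\psi(\zeta(u))$ for a linear form $\zeta$ on $g^{-1}\f h$, which is bounded because $\nu$ is trivial on $H'$. As $f$ is a submersion on the compact set $\U_i$, we can write $\zeta(u)=\omega(u,y)$ with $y$ bounded. By \eqref{comm}, replacing $g$ by $ge(y)$ leaves $C$ unchanged and replaces $\kappa$ by $\kappa\nu$. So $ge(y)$ contributes, and it lies in $\U_i$ for large $n$. This gives $N$ non-zero factors in \eqref{mackey}.
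\end{proof}

The next lemma will be used to move away from singular points of a fibre.

\begin{lemma}\label{curve}
Let $X'\in\Orb$, and let $\f s=\{a\in\f h:[a,X']\perp\f h\}$ be the stabilizer of $\Phi(X')$ in $\f h$. Assume that $[\f s,X']=0$. Let $y\in\f g$ and $v=[y,X']$. Assume that $v\perp\f h$, that $[y,v]\perp\f s$, and that $a\mapsto[a,v]$ is injective on $\f s$. Then for small $t\in F$ there are points $X_t=X'+tv+O(t^2)$ of $\Orb$ with $\Phi(X_t)=\Phi(X')$.
\end{lemma}
\begin{proof}
For $y'\in[\f h,X']^\perp$ and $w\in\f g$ put
$$
\Psi(t,y',w)=t^{-2}\,\Phi\big(\exp(ty'+t^2w)X'-X'\big).
$$
This is analytic near $t=0$, and $\Psi(0,y',w)=\Phi([w,X']+\frac12[y',[y',X']])$. The forms $\Phi([w,X'])$ fill out the annihilator of $\f s$, so $\Psi(0,y,w_0)=0$ for some $w_0$. By the implicit function theorem, it suffices to show that the differential in $(y',w)$ is surjective at this point.

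Let $a\in\f h$ annihilate its image. Then $a\in\f s$. The derivative in a direction $y''$, evaluated at $a$, is $\langle y'',[v,a]\rangle$. Hence $[a,v]=[b,X']$ for some $b\in\f h$. Since $[a,v]\perp\f h$, we have $b\in\f s$. Therefore $[a,v]=0$, and $a=0$.
\end{proof}

\subsection{Dilations}

Let $R$ be an algebraic subgroup containing $M$, and assume that $\f g=\f r\oplus\f r^\perp$. These two summands are $\omega$-orthogonal. We say that the frame is \emph{adapted} to $R$ if there is an $\omega$-orthogonal decomposition into three $M$-stable summands
$$
L=L_{\f r}\oplus L'\oplus(L^+\oplus L^-)
$$
with the following properties. The lattice $L_{\f r}$ lies in $\f r$, the other two summands lie in $\f r^\perp$, and the last summand is non-zero and carries a polarized frame.

\begin{lemma}\label{dilate}
Assume that the frame is adapted to $R$, and let $c$ and $N$ be given. The following holds for all large $n$ and all representations $\sigma$ of $R$. If an element of $G_{n-c}$ contributes to $\sigma$, then $\dim\Hom_R(\pi_n,\sigma)\ge N$.
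\end{lemma}
\begin{proof}
Fix $j\geq0$ such that the projection of $\varpi^{-c}\Lambda$ to $\f r^\perp$ lies in $\varpi^{-j}L$. For fixed $k\ge j$ and large $n$, the set
$$
P_k=M\,e\big(\Lambda_{\f m}\oplus L_{\f r}\oplus\varpi^{-j}L'\oplus\varpi^{-k}(L^+\oplus L^-)\big)
$$
is a group containing $K_n$. Let $\Omega_k$ be the span of $\pi_n(P_k)V$, so that $\pi_n=\cInd_{P_k}^G\Omega_k$. By \eqref{log}, the group $Q=R\cap P_k$ equals $Me(\Lambda_{\f m}\oplus L_{\f r})$ and does not depend on $k$. Since $G_{n-c}\subset RP_j$, formula \eqref{mackey} gives
$$
\Hom_Q(\Omega_j,\sigma)\ne0,\qquad\dim\Hom_R(\pi_n,\sigma)\ge\dim\Hom_Q(\Omega_k,\sigma).
$$
By \eqref{comm}, the group $e(\Lambda_{\f m}\oplus L_{\f r})$ acts on $\Omega_k$ by the character $\kappa_n$. It therefore suffices to find $k$, independent of $n$, such that the $M$-module $\Omega_k$ contains $N$ copies of $\Omega_j$.

Let $\Omega'$ be the span of $\pi_n(e(\varpi^{-j}L'))V$. By \eqref{bch}--\eqref{comm}, the maps $w\mapsto\pi_n(e(w))$ define actions of $\varpi^{-k}L^+$ and of $\varpi^{-k}L^-$ on $\Omega_k$, with commutator $\psi\circ\omega$. They thus define an action of a Heisenberg group. The subspace $\Omega'$ is $M$-stable, is fixed by $L^+$ and $L^-$, and induces $\Omega_k$. Hence
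$$
\Omega_k\cong\Omega'\otimes\mathcal S_k
$$
as $M$-modules, where $\mathcal S_k$ is the Heisenberg module induced from the trivial character of $L^+\oplus L^-$. In the Schr\"odinger model, $\mathcal S_k$ is the space of functions on $\varpi^{-k}L^+/\varpi^kL^+$. The inducing vector is the characteristic function of $L^+$, and $M$ acts by permutations.

The union of the $\mathcal S_k$ is the Schwartz space of the non-zero vector space $FL^+$. Dilation by $\varpi$ commutes with $M$ on this space, and it has no eigenvector. So every non-zero $M$-isotypic component is infinite-dimensional. Consequently $\mathcal S_k$ contains $N$ copies of $\mathcal S_j$ for large $k$.
\end{proof}

\section{Division algebras}\label{divsec}

Let $\ell\in\{3,5\}$, and let $D$ be a central division algebra of degree $\ell$ over $F$. Write $D=\bigoplus_{i=0}^{\ell-1}F'\theta^i$, where $F'/F$ is unramified and conjugation by $\theta$ generates its Galois group. Let $E=F$; if $\ell=3$, we also allow $E$ to be a quadratic \'etale $F$-algebra. In the quadratic case we fix $\iota\in E^\times$ with $\bar\iota=-\iota$. Put $B=D\otimes_FE$.

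In this section $\G=\mathrm{Res}_{E/F}\mathrm{PGL}_1(B)$ and $\f g=\f{sl}_1(B)$. Thus $G$ is an open subgroup of the compact group $B^\times/E^\times$. The $F$-algebra $B$ has no anti-automorphism, since its invariant differs from its negative.

\subsection{Subalgebras}

\begin{lemma}\label{subalg}
Let $\f h$ be a proper $F$-subalgebra of $\f g$. Then one of the following holds.
\begin{enumerate}
\item $E$ is a field, and $\f h$ lies in a Cartan subalgebra.
\item $E\neq F$, and $\f h$ is conjugate under $B^\times$ to $\f{sl}_1(D)$.
\item $E=F\times F$, and one of the two projections of $\f h$ is proper.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that $E$ is a field. Then $\f h$ has no non-zero nilpotent element, so it is reductive. As $\ell$ is prime, every non-zero element of $\f g$ is regular. We may therefore assume that $\f h$ is semisimple and non-zero. It then generates $B$ as an $E$-algebra, so $E\f h$ is absolutely irreducible in dimension $\ell$. The proper irreducible subalgebras of $\f{sl}_3$ and $\f{sl}_5$ are of type $A_1$ or $B_2$, and each preserves a unique line of non-degenerate bilinear forms. The adjoint involution would be an anti-automorphism of $B$. Hence $E\f h=\f g$, and $E\ne F$. The ideal $\f h\cap\iota\f h$ is zero, so $\f g=\f h\oplus\iota\f h$.

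If $E=F\times F$ and both projections are onto, then $\f h$ is the graph of an isomorphism, and again $\f g=\f h\oplus\iota\f h$. In either case, the involution of $\f g$ with fixed algebra $\f h$ comes from a semilinear involutive automorphism of $B$. Its fixed ring is an $F$-form of $B$, and so is isomorphic to $D$. Now apply the Skolem--Noether theorem.
\end{proof}

\subsection{Representations with large multiplicities}

\begin{proposition}\label{division}
For every $N$, the group $G$ has an irreducible representation that is $N$-fold on all proper algebraic subgroups.
\end{proposition}
\begin{proof}
Let $\f t$ be the trace zero part of $F'\otimes E$. Choose a regular $X\in\f t$; if $E\ne F$, choose it with $\Trd(X^2)\notin F$. The sums of the spaces $(F'\otimes E)\theta^i$ over $0<i<\ell/2$ and over $\ell/2<i<\ell$ give a polarized frame. Take $\tau=1$. We show that $\pi_n$ has the required property for large $n$.

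Consider the following subgroups $H$:
\begin{itemize}
\item[(a)] finite subgroups, if $E$ is a field;
\item[(b)] normalizers of Cartan subalgebras, if $E$ is a field;
\item[(c)] normalizers of conjugates of $\f{sl}_1(D)$, if $E\ne F$.
\end{itemize}
They form finitely many conjugacy classes. For (a) this holds in every compact $p$-adic Lie group; see \cite{DDMS}. We claim that every $X'\in\Orb$ is good for each such $H$. Let $\f s$ be the stabilizer of $\Phi(X')$ in $\f h$. In case (c) we have $\Phi(X')\ne0$, since $\f h^\perp=\iota\f h$ and $\Trd(X'^2)\notin F$. So $\dim\f s=2$ in this case. As $\dim\Orb=[E:F]\ell(\ell-1)$ and $\ell>2$, we have in all cases
\begin{equation}\label{dim}
\dim\Orb-\dim\f h>\dim\f s .
\end{equation}

We first find a point $X''$ in the fibre through $X'$ with $\f h\cap\f g_{X''}=0$. Suppose that $\f h\cap\f g_{X'}\neq0$. In case (b) this forces $\f h=\f s=\f g_{X'}$. In case (c) it forces $\f g_{X'}=E\otimes\f s$, and then the cubic field belonging to $\f s$ is isomorphic to $F'$. After conjugating by $B^\times$, we may assume that $\f g_{X'}=\f t$, and that $\f h$ is $\f t$ or $\f{sl}_1(D)$. Put $v=\theta$ or $v=\iota\theta$, respectively. Then $v\perp\f h$, and $v=[y,X']$ with $y\in(F'\otimes E)\theta$. The element $[y,v]$ lies in $(F'\otimes E)\theta^2$, which is orthogonal to $\f t$ because $\ell>2$. Also, $a\mapsto[a,v]$ is injective on $\f t$. So Lemma~\ref{curve} applies. An element of $\f h$ that centralizes $X_t$ lies in $\f s$ and centralizes $v+O(t)$, so it is zero. We take $X''=X_t$ for a small $t\ne0$.

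Near $X''$ the fibre is a manifold of dimension $\dim\Orb-\dim\f h$, and its points have finite stabilizers. Each $H$-orbit meets the fibre in a set of dimension at most $\dim\f s$. By \eqref{dim}, this piece of the fibre meets infinitely many orbits. The elements of finite order in $H$ form finitely many conjugacy classes. The fixed space in $\f g$ of an element $\ne1$ of $H$ is a Cartan subalgebra, which meets $\Orb$ in a finite set. So all but finitely many of these orbits are free, and the claim follows.

Since $G$ is compact, Lemma~\ref{free} shows that, for large $n$, $\pi_n$ is $N$-fold on all the groups (a), (b) and (c). By Lemma~\ref{subalg}, this completes the proof if $E$ is a field.

Let $E=F\times F$. It remains to treat the subgroups $H$ having a projection that lies in a proper algebraic subgroup of $D^\times/F^\times$. Choose an open normal subgroup $U$ of $D^\times/F^\times$ with $U\times U\subset G$, and put $G^+=(F'^\times/F^\times)U$. Choose the frame and the character $\kappa_n$ to be products. The case $E=F$ gives representations $\pi_n'$ and $\pi_n''$ of $G^+$ that are $N$-fold on all proper algebraic subgroups. The restriction of $\pi_n'\otimes\pi_n''$ to $M(U\times U)$ is induced from the character $\kappa_n$ of $K_n$, so $\pi_n$ is induced from this restriction. This restriction is $N$-fold on the intersection of $M(U\times U)$ with any conjugate of $H$. By \eqref{mackey}, $\pi_n$ is $N$-fold on $H$.
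\end{proof}

\section{Anisotropic subgroups of exceptional groups}\label{excsec}

In this section $\G$ is quasi-split, of one of the types in the table below.

\subsection{A grading}

The Lie algebra has a $\mathbb Z/\ell$-grading $\f g=\bigoplus\f g_i$, defined over $F$, such that $\f a=\f g_0$ is the Lie algebra of a subgroup $\mathbf A$ as follows.
$$
\begin{array}{ccccc}
\toprule
\text{type}&\ell&\mathbf A\text{, up to isogeny}&\f g_1\text{ over }\bar F&\Delta\\
\midrule
{}^3D_4,\ {}^6D_4&3&\SL_1(D)\times\mathbf T'&W\otimes U&\SL_1(D)\\
F_4&3&\SL_1(D)\times\SL_1(D')&\mathrm{Sym}^2W\otimes U&\SL_1(D)\\
E_6,\ {}^2E_6&3&\SL_1(D\otimes E)\times\SL_1(D')&W_1\otimes W_2\otimes U&\SL_1(D\otimes E)\\
E_7&3&\SL_2(D)\times\SL_1(D')&\wedge^2W\otimes U&\SL_1(D\otimes E)\\
E_8&5&\SL_1(D)\times\SL_1(D')&W\otimes\wedge^2U&\SL_1(D)\\
\bottomrule
\end{array}
$$
Here $D$ and $D'$ are division algebras of degree $\ell$, and $\mathbf T'$ is an anisotropic torus of dimension two. The spaces $W,W_1,W_2$ are the standard modules of the first factor. The space $U$ has dimension $\ell$; it is the standard module of $\SL_1(D')$, or a sum of three characters of $\mathbf T'$. The module $\f g_{-i}$ is dual to $\f g_i$. For $E_8$ we have $\f g_2=\wedge^2W\otimes\wedge^4U$. For $E_7$ and $E_8$, the bracket $\f g_1\times\f g_1\to\f g_2$ is given by wedge products.

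For $E_6$ we have $E=F\times F$, and for ${}^2E_6$ the field $E$ is the splitting field. For $E_7$ we let $E$ be the unramified quadratic extension, embedded in $\mathrm M_2(F)$. In all cases $\Delta$ is an anisotropic subgroup of the first factor. We denote its Lie algebra by $\f d$.

To obtain $\mathbf A$, start from the usual subgroups of types $A_2\times T_2$, $A_2\times A_2$, $A_2^3$, $A_5\times A_2$ and $A_4\times A_4$ in the simply connected cover $\widetilde\G$, with their usual gradings. Each is a product of two quasi-split factors modulo a central subgroup $\mu_\ell$, which embeds in both factors. Its first Galois cohomology set maps onto $H^2(F,\mu_\ell)$. In the semisimple cases this is a theorem of Kneser \cite{Kn}; in the first case it follows from $H^2(F,\mathbf T')=0$. Twist by a class with non-zero image. The group $\widetilde\G$ does not change, because $H^1(F,\widetilde\G)=1$ by \cite{Kn}, and the subgroup becomes the one in the table.

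The subgroup $\mu_\ell$ lies in $\Delta$, and its action through $\Delta$ defines the grading. An irreducible $\f d$-module over $\bar F$ on which $\mu_\ell$ acts non-trivially has a Tits algebra of index $\ell$. By \cite{Ti}, we obtain:
\begin{equation}\label{tits}
\begin{gathered}
\text{in a $\f d$-submodule of $\f g_i$, $i\neq0$, that is defined over $F$, every irreducible}\\
\text{$\f d$-module over $\bar F$ occurs with multiplicity divisible by $\ell$.}
\end{gathered}
\end{equation}

For $E_7$ we need more notation. Put $B=D\otimes E$. Then $\mathrm M_2(D)=B\oplus Bj$, where $j^2=1$ and $jb=\bar bj$, the bar acting on $E$ only. Over $\bar F$ we have $W=W_1\oplus W_2$. Hence $\f g_1=\f g_1'\oplus\f g_1''$, where
$$
\f g_1'=(W_1\otimes W_2)\otimes U,\qquad\f g_1''=(\wedge^2W_1\oplus\wedge^2W_2)\otimes U,
$$
and dually $\f g_2=\f g_2'\oplus\f g_2''$. Let $\f u$ be the line of trace zero elements of $E$. Its centralizer is
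$$
\f l=\f d\oplus\f u\oplus\f{sl}_1(D')\oplus\f g_1'\oplus\f g_2',
$$
and $[\f l,\f l]$ is of type $E_6$. The space $\f l^\perp=Bj\oplus\f g_1''\oplus\f g_2''$ is the sum of the two $27$-dimensional modules of $[\f l,\f l]$. They have opposite $\f u$-weights and are interchanged by the Galois group. So $\f l^\perp$ is irreducible over $F$.

\subsection{Subgroups containing $\Delta$}

\begin{lemma}\label{over}
Let $H$ be a proper algebraic subgroup with $\f h\supset\f d$. Then $H$ normalizes $\f a$, or $\G$ is of type $E_7$ and $H$ normalizes $\f l$.
\end{lemma}
\begin{proof}
The algebra $\f h$ is stable under $\Delta$, so it is graded. For $i\neq0$, the $\mathbf A$-module $\f g_i$ is irreducible over $F$, and $[\f g_i,\f g_i]=\f g_{2i}$. So the subalgebra generated by $\f g_i$ contains every $\f g_k$ with $k\ne0$. These generate an ideal. Hence $\f g_i$ generates $\f g$.

Assume that $\G$ is not of type $E_7$. If $\ell=3$, or if $\ell=5$ and $i=\pm2$, then $\f g_i$ is an irreducible $\f d$-module over $F$ by \eqref{tits}. Thus $\f h\cap\f g_i=0$. If $\ell=5$ and $\f h\cap\f g_1\ne0$, then $\f h\cap\f g_1=W\otimes Z$ with $Z\subset\wedge^2U$ and $\dim Z\ge5$. A space of decomposable bivectors in dimension five has dimension at most four. So $Z\wedge Z\neq0$, and $\f h\cap\f g_2\ne0$, a contradiction. The same argument applies to $\f g_{-1}$. Therefore $\f h=\f d\oplus\f h'$, with $\f h'$ in the second factor of $\f a$. By Lemma~\ref{subalg}, either $\f h=\f a$, or $\f h'$ is abelian. In the second case $H$ normalizes $\f d=[\f h,\f h]$ and the centralizer of $\f d$, and their sum is $\f a$.

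Let $\G$ be of type $E_7$. The $\f d$-modules $Bj$, $\f g_1'$, $\f g_2'$, $\f g_1''$, $\f g_2''$ are irreducible over $F$, by \eqref{tits} and because the Galois group interchanges $W_1$ and $W_2$. They have no constituents in common with each other or with the rest of $\f g$. If $\f h$ contains $\f g_1'$ or $\f g_2'$, then it contains $[\f l,\f l]$, as in type $E_6$. The same follows if $\f h$ contains $\f g_1''$ or $\f g_2''$, since $[\f g_1'',\f g_1'']=\f g_2'$ and $[\f g_2'',\f g_2'']=\f g_1'$. As $\f l^\perp$ is irreducible and $\f h$ is proper, we then have $[\f h,\f h]=[\f l,\f l]$. So $H$ normalizes $\f l$.

Otherwise $\f h\subset\f a$. If $\f h\supset Bj$, then $H$ normalizes the ideal $\f{sl}_2(D)$ and its centralizer, and hence $\f a$. If not, then $\f d$ is the only simple ideal of dimension $16$ in $\f h$. So $H$ normalizes the centralizer $\f u\oplus\f{sl}_1(D')$ of $\f d$, hence $\f u$, and hence $\f l$.
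\end{proof}

\begin{lemma}\label{rigid}
Let $\f h_n$ be subalgebras of $\f g$ that converge in a Grassmannian. Assume that $\f d\cap\Lambda\subset\f h_n+O(\varpi^n)$. Then for large $n$ there are $g_n=\exp(O(\varpi^n))$ with $g_n\f d\subset\f h_n$.
\end{lemma}
\begin{proof}
The limit is a subalgebra containing $\f d$. Let $\f c$ be a $\f d$-stable complement to it. For a subalgebra $\f h$ near the limit, let $u:\f d\to\f c$ be the projection along $\f h$, and let $\epsilon$ be its norm. Since $[a-u(a),a'-u(a')]\in\f h$, we have
$$
u([a,a'])=[a,u(a')]-[a',u(a)]+O(\epsilon^2),
$$
uniformly in $\f h$. As $H^1(\f d,\f c)=0$, there is $w=O(\epsilon)$ with $u(a)=[a,w]+O(\epsilon^2)$. Replacing $\f h$ by $\exp(-w)\f h$ replaces $\epsilon$ by $O(\epsilon^2)$. Start with $\f h=\f h_n$ and iterate. The product of the elements $\exp(w)$ converges to the required $g_n$.
\end{proof}

\subsection{The element $X$}

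\begin{lemma}\label{frame}
There is a semisimple $X\in\f a$ with anisotropic centralizer $\mathbf M\subset\mathbf A$ and $[\f m,\f m]=\f d$. It has a frame that is adapted to the normalizer of $\f a$, and in type $E_7$ also to the normalizer of $\f l$.
\end{lemma}
\begin{proof}
Let $X_0$ be a generic element of the Lie algebra of $\mathbf T'$, or of the unramified maximal torus of $\SL_1(D')$. This torus has no fixed vector in $\f g_i$ for $i\ne0$. If $\G$ is not of type $E_7$, take $X=X_0$. Use a polarized frame on $\f n\cap\f a$, as in the proof of Proposition~\ref{division}. On $\f a^\perp$ use a polarized frame with $\f n^+=\bigoplus_{0<i<\ell/2}\f g_i$.

For $E_7$ take $X=\varepsilon+X_0$, where $\varepsilon\in\f u$ and $2\varepsilon$ is a unit of $E$. Use polarized frames on $\f n\cap\f{sl}_1(D')$, on $\f g_1'\oplus\f g_2'$ and on $\f g_1''\oplus\f g_2''$. The last of these spaces is orthogonal to both $\f a$ and $\f l$. It remains to find a frame on $Bj$.

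Normalize $\langle\cdot,\cdot\rangle$ to be the reduced trace form on $\f{sl}_2(D)$. The group $M$ acts on $Bj$ by maps $xj\mapsto bx\bar b^{-1}j$ with $b\in B^\times$. These preserve valuations and the hermitian form $\eta(x,y)=\Trd(x\bar y)$. We have
$$
\omega(xj,yj)=\tr_{E/F}(2\varepsilon\,\eta(x,y)).
$$
Let $\f P$ be the maximal ideal of the maximal order of $B$. The inverse different is $\f P^{-2}$, so the lattice $\f P^{-1}j$ is self-dual. Choose an integer $z$ of $E$ with $z+\bar z=1$. Then $\beta(xj,yj)=\tr_{E/F}(2\varepsilon z\,\eta(x,y))$ completes the frame.
\end{proof}

\section{The main theorems}

\subsection{Groups of absolute rank at least four}

\begin{theorem}\label{main}
Let $\G$ be a connected reductive $F$-group whose adjoint group is quasi-split of type ${}^3D_4$, ${}^6D_4$, $F_4$, $E_6$, ${}^2E_6$, $E_7$ or $E_8$. For every $N$ there is an irreducible supercuspidal representation $\pi$ of $\G(F)$ with the following property. If $H$ is a closed subgroup whose Zariski closure does not contain the derived group of $\G$, and $\sigma$ is a smooth representation of $H$, then
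$$
\Hom_H(\pi,\sigma)=0\qquad\text{or}\qquad\dim\Hom_H(\pi,\sigma)\ge N .
$$
\end{theorem}
\begin{proof}
Let $G$ be the image of $\G(F)$ in the $F$-points of the adjoint group. It is open and of finite index. By \eqref{frob}, it suffices to find an irreducible supercuspidal representation of $G$ that is $N$-fold on all proper algebraic subgroups.

Take $X$ and the frame from Lemma~\ref{frame}. The image $\bar M$ of $M$ in the adjoint group of $\mathbf M$ is one of the groups of Sect.~\ref{divsec}. Let $\tau$ be the representation of $\bar M$ given by Proposition~\ref{division}, and form $\pi_n$. By Proposition~\ref{irred}, $\pi_n$ is irreducible and supercuspidal for large $n$.

Suppose that for infinitely many $n$ there are a proper algebraic subgroup $H_n$ and a representation $\sigma_n$ with
\begin{equation}\label{small}
0<\dim\Hom_{H_n}(\pi_n,\sigma_n)<N .
\end{equation}
After conjugating $H_n$, we may assume that the identity contributes to $\sigma_n$. By \eqref{mackey}, $\tau$ is not $N$-fold on $C_n=H_n\cap K_n$. Pass to a subsequence along which $\f h_n$ converges in a Grassmannian, and $C_n$ converges in the Hausdorff topology. The limit of the $C_n$ is a closed subgroup $C$ of $M$.

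Choose $k$ such that $\tau$ is trivial on $M\cap G_k$. For large $n$, the groups $C_n$ and $C$ have the same image in the finite group $MG_k/G_k$. So $\tau$ is not $N$-fold on $C$. By the choice of $\tau$, the image of $C$ in $\bar M$ is Zariski dense.

Let $\f c\subset\f m$ be the $F$-span of the Lie algebra of the $p$-adic Lie group $C$. By density, its projection to $\f d$ is an ideal. This ideal omits no simple factor, since the image of $C$ in an omitted factor would be finite. Hence $[\f c,\f c]=\f d$. We can therefore choose $c_1,\dots,c_r\in C\cap G_0$ such that the brackets of their logarithms span $\f d$.

Each $c_i$ is a limit of elements $c_{i,n}\in C_n$. By \eqref{log} we have $\log c_{i,n}\in\f h_n$. Since $c_{i,n}\in MJ_n$, we also have $\log c_{i,n}=a_{i,n}+O(\varpi^n)$, where $a_{i,n}\in\f m$ tends to $\log c_i$. The brackets of the $a_{i,n}$ lie in $\f d$ and tend to a spanning set. It follows that
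$$
\f d\cap\Lambda\subset\f h_n+O(\varpi^n).
$$

By Lemma~\ref{rigid}, there are a constant $c$ and elements $g_n\in G_{n-c}$ such that the Lie algebra of $H_n'=g_n^{-1}H_ng_n$ contains $\f d$. The element $g_n^{-1}$ contributes to the conjugate $\sigma_n'$ of $\sigma_n$. By Lemma~\ref{over}, $H_n'$ lies in the normalizer $R$ of $\f a$ or of $\f l$, and $g_n^{-1}$ contributes to $\mathrm{Ind}_{H_n'}^R\sigma_n'$. The frame is adapted to $R$. By Lemma~\ref{dilate} and \eqref{frob}, the dimension in \eqref{small} is at least $N$ for large $n$. This is a contradiction.
\end{proof}

\subsection{The group $G_2$}

Let $\G$ be of type $G_2$, and let $G=\G(F)$. The norm one torus $\mathbf T$ of the unramified cubic extension is a maximal torus of $\SL(3)\subset\G$. The Galois group acts on its roots by rotations of order three. So $\mathbf T$ has no proper non-trivial $F$-subtorus, and every non-zero element of its Lie algebra is regular. Also, $H^1(F,\mathbf T)=\mathbb Z/3$.

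\begin{lemma}\label{nolag}
There is a regular $X\in\f g$, with centralizer isomorphic to $\mathbf T$, such that $\f g$ has no isotropic subalgebra of dimension six.
\end{lemma}
\begin{proof}
Let $X$ be a regular element of the Lie algebra of $\mathbf T$. The elements that conjugate $X$ to $-X$ form a torsor, with a class $d\in H^1(F,\mathbf T)$. As $H^1(F,\G)=1$, every $c\in H^1(F,\mathbf T)$ defines a stable conjugate of $X$. Its class is $d-2c$, because an element conjugating $X$ to $-X$ inverts $\mathbf T$. So we may choose $X$ with $d\ne0$. Then $X$ is not conjugate to $-X$ over $F$ or over any quadratic extension. Its centralizer stays anisotropic over these fields. In what follows we may therefore replace $F$ by a quadratic extension.

Take a split Cartan subalgebra, with short and long simple roots $\alpha_1$ and $\alpha_2$, and with Borel subalgebra $\f q$. Write $\f g_{ij}$ for the root space of $i\alpha_1+j\alpha_2$. The Levi subgroup $\GL(2)$ with root $\alpha_1$ acts on $\f w=\f g_{01}+\f g_{11}+\f g_{21}+\f g_{31}$ by a twist of the symmetric cube. If $X\perp\f g_{32}$, we regard $f=\langle X,\cdot\rangle|_{\f w}$ as a binary cubic form. We claim that, for $X$ and all its conjugates,
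\begin{equation}\label{cubic}
X\perp\f g_{32}\quad\Longrightarrow\quad f\text{ has three distinct roots.}
\end{equation}
If not, then we can conjugate so that $X$ is orthogonal to $\f g_{21}+\f g_{31}+\f g_{32}$. Using the other Levi subgroup we can also arrange that $X\perp\f g_{11}$. Modulo $\f q$, the element $X$ is then a sum of negative simple root vectors. Both are non-zero, because $X$ lies in no proper parabolic $F$-subalgebra. A torus element changes both of their signs, and $X$ and $-X$ have the same invariants. By Theorem 1.2 of \cite{Ko}, $X$ is conjugate to $-X$ over $F$. This proves \eqref{cubic}.

Let $\f b$ be a subalgebra of dimension six with $X\perp[\f b,\f b]$. If $\f b$ is semisimple, then it has type $A_1\times A_1$ and is the fixed algebra of an involution in $G$. This involution sends $X$ to $-X$, which is impossible. Otherwise the algebraic hull of $\f b$ is not reductive, because centralizers of non-zero semisimple elements have dimension at most four. By \cite{BT}, $\f b$ lies in a maximal parabolic $F$-subalgebra $\f p$, which we may take to be standard.

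If $\f b$ is solvable, then after a quadratic extension and a conjugation we have $\f b\subset\f q$. As $\dim\f q=8$, the rank of $\omega$ on $\f q$ is at most four. If $X$ is not orthogonal to $\f g_{32}$, then $\omega$ is non-degenerate on $\f w$, while $\f g_{32}$ pairs trivially with $\f w$ and non-trivially with the Cartan subalgebra. So the rank is at least six. If $X\perp\f g_{32}$, then $\f w$ is isotropic, and $f$ has finite stabilizer by \eqref{cubic}. So the three-dimensional algebra $\f q\cap\f{gl}_2$ pairs injectively with $\f w$, and again the rank is at least six.

If $\f b$ is not solvable, then we may assume that it contains the standard $\f{sl}_2$ of $\f p$. Thus $\f p/\f{sl}_2$ has a submodule of dimension three. For the root $\alpha_1$ the irreducible summands have dimensions $1,1,4$. So the root is $\alpha_2$, and $\f b$ contains a two-dimensional irreducible submodule of the nilradical. This submodule is $\f g_{31}+\f g_{32}$, since any other one generates the five-dimensional nilradical. Hence $X$ is orthogonal to $\f{sl}_2+\f g_{31}+\f g_{32}$. Conjugating by $\SL(2)$, we can also arrange that $X\perp\f g_{11}$. Then $f$ vanishes on $\f g_{01}+\f g_{11}$ and has a multiple root, contrary to \eqref{cubic}.
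\end{proof}

\begin{theorem}\label{G2}
Let $\G$ be of type $G_2$. For every $N$ there is an irreducible supercuspidal representation $\pi$ of $\G(F)$ such that, for every $F$-subgroup $\mathbf H$ and every character $\chi$ of $\mathbf H(F)$, the space $\Hom_{\mathbf H(F)}(\pi,\chi)$ is zero or has dimension at least $N$.
\end{theorem}
\begin{proof}
Take $X$ from Lemma~\ref{nolag}, so that $\mathbf M\cong\mathbf T$. The roots form two pairs of opposite Galois orbits. Choosing one orbit from each pair gives a space $\f n^+$ and a polarized frame. Form $\pi_n$ with $\tau=1$.

Suppose that \eqref{small} holds for infinitely many $n$, with characters $\sigma_n=\chi_n$. As before, we may assume that the identity contributes, and that $\f h_n$ tends to a subalgebra $\f b$. The character $\chi_n$ agrees with $\kappa_n$ on $H_n\cap G_n$, and it is invariant under conjugation by $H_n\cap G_0$. So $\langle\exp(a)X-X,a'\rangle\in\varpi^n\f o$ for $a,a'\in\f h_n\cap\Lambda$. Passing to the limit and differentiating, we see that $\f b$ is isotropic.

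\emph{Case 1: $\f b\cap\f m\ne0$.} The stabilizer of $\f b$ in $\mathbf M$ has positive dimension, so it is $\mathbf M$. If $\f b$ contained a root space over $\bar F$, then it would contain the two conjugate root spaces and their bracket. This bracket is the opposite root space, contrary to isotropy. Hence $\f b\subset\f m$. After conjugation by elements tending to $1$, the algebra $\f h_n$ meets $\f m$. It is algebraic and of dimension at most two, so it equals $\f m$. Thus $H_n$ lies in the normalizer $R$ of $\f m$.

Apply Lemma~\ref{curve} to $R$ and $X'=X$, with $y\in\f n^+$ having all its root components non-zero. An element of $R$ that fixes a point of the fibre lies in $M$. The points of the fibre near $X_t$, for small $t\neq0$, have non-zero components along all roots of $\f n^+$, so they are free. The fibre has dimension ten there, while $\dim R=2$. So $X$ is good for $R$. Now Lemma~\ref{free} and \eqref{frob} contradict \eqref{small}.

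\emph{Case 2: $\f b\cap\f m=0$.} The projection $\bar{\f b}$ of $\f b$ to the twelve-dimensional space $\f n$ is isotropic. By Lemma~\ref{nolag}, it has dimension at most five. Let $\bar{\f b}^\omega$ be its orthogonal space in $\f n$ for $\omega$. Then
$$
L_0=(\bar{\f b}^\omega\cap L)/(\bar{\f b}\cap L)
$$
is a self-dual lattice of rank $2d\geq2$. Fix a large $k$. Put $P=Me(\Lambda_{\f m}\oplus\varpi^{-k}L)$ and $Q=H_n\cap P$, and let $\Omega$ be the span of $\pi_n(P)V$. By \eqref{comm}, $\Omega$ is an irreducible module for the Heisenberg group of $\varpi^{-k}L/\varpi^kL$. By \eqref{mackey}, the multiplicity $m$ of $\chi_n|_Q$ in $\Omega$ satisfies $0<m<N$.

By \eqref{log} and because $\f b\cap\f m=0$, the group $Q^0=Q\cap G_0$ consists, for large $n$, of the $e(u)$ such that $u\in\f h_n$ has $\f n$-component in $\varpi^{-k}L$. These $u$ are bounded. Along a subsequence, $Q$ therefore tends to a finite subgroup $C$ of $M$, and $Q/Q^0\cong C$. The group $C$ normalizes $\f b$. It lies in the torsion subgroup of $M$, which is finite and independent of $k$.

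For large $n$, the image of $Q^0$ in $\varpi^{-k}L/\varpi^kL$ is the image of $\bar{\f b}\cap\varpi^{-k}L$. The $\chi_n$-eigenspace $\Omega_0$ of $Q^0$ is non-zero. So it is an irreducible module for the Heisenberg group of $Y=\varpi^{-k}L_0/\varpi^kL_0$, and it has dimension $q^{2kd}$. We have
$$
m=\frac1{|C|}\sum_{x\in Q/Q^0}\chi_n(x)^{-1}\,\tr(x\,|\,\Omega_0).
$$
The Heisenberg operators form a basis of $\mathrm{End}(\Omega_0)$ indexed by $Y$. Conjugation by $x$ has trace $|\tr(x\,|\,\Omega_0)|^2$. Up to scalars of absolute value one, it permutes this basis through the image $c$ of $x$ in $C$.

If $c$ acts non-trivially on $L_0$, then it has $O(q^{2k(2d-1)})$ fixed points on $Y$, with a constant independent of $k$. So the term of $x$ is $O(q^{k(2d-1)})$. If $c$ acts trivially, then $x$ acts as a multiple of a Heisenberg operator, and so is traceless or scalar. In the scalar case the scalar is $\chi_n(x)$, because $m>0$. Hence
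$$
m\ge q^{2kd}/|C|-O(q^{k(2d-1)}).
$$
For large $k$ this exceeds $N$, a contradiction.
\end{proof}

\section{Two consequences}

\subsection{Twisted Jacquet modules}\label{whitsec}

For a non-generic representation of $\GSp(4,F)$, the twisted Jacquet modules at non-degenerate characters of the Siegel radical are finite-dimensional \cite{RS}, and the stabilizer of the character splits them into pieces of multiplicity one. For the exceptional groups the second property has no analogue.

\begin{corollary}
Let $\pi$ be as in Theorem~\ref{main}. Let $\mathbf U\neq1$ be a unipotent $F$-subgroup, and let $\vartheta$ be a character of $U=\mathbf U(F)$. Let $S$ be a closed subgroup that normalizes $U$ and fixes $\vartheta$. Then the twisted Jacquet module $\pi_{U,\vartheta}$ is $N$-fold on $S$.
\end{corollary}
\begin{proof}
Let $R$ be the full stabilizer of $(U,\vartheta)$. It lies in a proper parabolic subgroup \cite{BT}. An $R$-map $\pi_{U,\vartheta}\to\sigma$ is the same as an $R$-map from $\pi$ to the $\vartheta$-eigenspace of $U$ in $\sigma$. So $\pi_{U,\vartheta}$ is $N$-fold on $R$, and hence on $S$.
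\end{proof}

By \cite{MW}, and by \cite{Va} for $p=2$, every irreducible representation has a non-zero, finite-dimensional space of degenerate Whittaker functionals. Thus the representations in our theorems have scalar models of finite multiplicity, and $N$ cannot be replaced by infinity.

\subsection{Automorphic representations}

\begin{corollary}
Let $\G$ be a connected semisimple group over a number field $k$, with ring of finite adeles $\mathbb A_f$. Assume that, at some finite place $v$, $\G$ is as in Theorem~\ref{main}. For every $N$ there is a cuspidal automorphic representation $\Pi$ whose finite part $\Pi_f$ is $N$-fold on $\mathbf H(\mathbb A_f)$ for every proper $k$-subgroup $\mathbf H$.
\end{corollary}
\begin{proof}
Let $\pi$ be the representation of $\G(k_v)$ given by Theorem~\ref{main}. By the method of Poincar\'e series (Appendice 1 of \cite{He}), there is a cuspidal $\Pi$ with $\Pi_v\cong\pi$. Write $\Pi_f=\pi\otimes\Pi_f^v$. For a representation $\sigma$ of $\mathbf H(\mathbb A_f)$, let $\sigma'$ be the $\mathbf H(k_v)$-smooth part of $\Hom_{\mathbf H(\mathbb A_f^v)}(\Pi_f^v,\sigma)$. Then $\Hom_{\mathbf H(\mathbb A_f)}(\Pi_f,\sigma)=\Hom_{\mathbf H(k_v)}(\pi,\sigma')$, and Theorem~\ref{main} applies.
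\end{proof}

For $N\ge2$, no non-zero period of $\Pi$ over a proper subgroup is therefore a locally unique functional at $v$. This does not exclude an Euler product over the remaining places.

\end{document}
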